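\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\Large\bf The hyperbolic Anderson model in dimensions two and higher:
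existence and positivity of the almost sure Lyapunov exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract} We study the wave equation on $\Rd$, $d\ge2$, with a linear
multiplicative Gaussian noise, white in time, whose spatial spectral density decays like
a power. It is shown that $t^{-1}\log|u(t,x)|$ converges to a deterministic constant,
in every $L^p(\Omega)$ and almost surely along the integers, and that this constant is
strictly positive however weak the noise. The solution has no sign, so the
superadditivity used for the heat equation is not available. Existence of the limit is
derived from a dimension-free concentration inequality for logarithms of analytic Wiener
functionals. Positivity comes from a Lyapunov function built on the dispersion of high
frequency waves. The results cover the Riesz kernels and the Bessel--Mat\'ern kernels of
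every admissible order.
\medskip

\noindent{\bf Keywords:} stochastic wave equation; Lyapunov exponent; Malliavin calculus;
small ball estimates; localization lemma.
\smallskip

\noindent{\bf MSC 2020:} Primary: 60H15, 37H15; Secondary: 60H07, 35L05.

\section{Introduction}

This article deals with the long time behaviour of the hyperbolic Anderson model
\begin{align}\label{ham}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u(t,x)&=u(t,x)\dot W(t,x),
\qquad t>0,\ x\in\Rd,\nonumber\\
u(0,x)=1,\quad \frac{\partial u}{\partial t}(0,x)&=0,\qquad x\in\Rd.
\end{align}
Here $d\ge2$, and $\dot W$ is a Gaussian noise, white in time and homogeneous in space.
Its spectral density is comparable at infinity to $|\xi|^{-a}$, where $a$ is any
exponent compatible with Dalang's condition. If $G$ denotes the fundamental solution of
the wave operator, the equation is understood in the form
\[
u(t,x)=1+\int_0^t\int_\Rd G(t-s,x-y)u(s,y)W(ds,dy).
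\]
A random field solution in arbitrary dimension is constructed in \cite{CD} and \cite{BS1}.

Our aim is to prove that there is a constant $\gamma\in\,]0,\infty[$ such that
\begin{equation}\label{goal}
\frac1t\log|u(t,x)|\longrightarrow\gamma,\qquad t\to\infty.
\end{equation}
Deviations from this limit have probability smaller than any power of $1/t$. Hence
\eqref{goal} holds almost surely along the integers. For local $L^2$ norms of $u$, it
holds almost surely as $t\to\infty$ through all real values.

The growth of the moments of \eqref{ham} and of its variants has received much
attention; see \cite{DM}, \cite{CJKS}, \cite{ChD}, \cite{BC}, \cite{BCC} and the recent
work \cite{BCW}. The result closest to our setting is that of Balan and Song \cite{BS2},
who compute the second moment exponent in every dimension for homogeneous covariances.
Moments may be carried by rare events, however, and they do not decide whether a typical
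realization grows. The parabolic Anderson model illustrates this. Its second moment can
grow exponentially, but its almost sure exponent is never positive, because the solution
is nonnegative with mean one. The existence of that exponent is classical (\cite{CM},
\cite{CrM}), and the proofs rest on positivity. For waves, Zanchin, Maia, Craig and
Brandenberger \cite{ZMCB} argue from Furstenberg's theorem that a space dependent noise
strictly increases the Lyapunov exponent when there are infrared and ultraviolet
cut-offs. After removing the cut-offs they obtain only a non-strict inequality. We know
of no published result giving the existence or the sign of the limit \eqref{goal}. The
obstacle is cancellation: $u$ changes sign, and so does $G$ when $d\ge4$.

The article is arranged as follows. Section \ref{s2} describes the noise and relates
$u(t,x)$, by time reversal, to a Hilbert space valued solution with compact support. In
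Section \ref{s3} we prove that such solutions grow exponentially. The logarithm of a
Hilbert norm gains from the noise as soon as the noise pushes in many directions at
once. We choose a norm concentrated at high frequencies, where dispersion guarantees
this on time average. Section \ref{s4} passes from the norm to the value of the field,
by a small ball estimate.

Section \ref{s5} is independent of the equation. It shows that the logarithm of a Wiener
functional whose Malliavin derivatives have total size $e^{O(t)}$ fluctuates by only
$O(t/\log t)$. In Section \ref{s6} this is combined with a block argument for fractional
moments, and we obtain the main result, Theorem \ref{main}. The almost sure statements
and the examples are in Section \ref{s7}. Known techniques are credited where they are
used.

The letters $c$ and $C$ stand for positive constants whose values may change.

\section{Preliminaries}\label{s2}

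We use the unitary Fourier transform and set $\jb{k}=(1+|k|^2)^{1/2}$ and
$B_R=\{|x|\le R\}$. For an even weight $m\ge0$, let $m(D)$ be the corresponding Fourier
multiplier and $|v|_m^2=\int m|\hat v|^2dk$.

The noise is the centred Gaussian process with
\[
\E[W(\varphi)^2]=\int_0^\infty\|\varphi(s)\|_\cH^2\,ds,\qquad
\|v\|_\cH^2=\int_\Rd|\hat v(\xi)|^2f(\xi)\,d\xi .
\]
The following hypothesis is in force everywhere.
\begin{description}
\item{\bf (A)} $d\ge2$, $f$ is even, and there is $a>d-2$ such that either
$f(\xi)\asymp\jb{\xi}^{-a}$ on $\Rd$, or $a<d$ and $f(\xi)\asymp|\xi|^{-a}$ on $\Rd$.
\end{description}
The inequality $a>d-2$ is Dalang's condition $\int f\jb{\xi}^{-2}d\xi<\infty$. A
coupling constant in front of the noise can be included in $f$.

Fix $\sigma\in\,]0,1[$ with $2\sigma<a+2-d$, and put $\cK m=(2\pi)^{-d}f*m$. Then
\begin{equation}\label{conv}
\cK(\jb{\cdot}^{2\sigma-2})\le C,\qquad \cK(\jb{\cdot}^{-2}f)\le Cf,\qquad
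\cK(\jb{\cdot}^{-a-2})\le C\jb{\cdot}^{-a}.
\end{equation}
The first bound follows by rearrangement. For the second, split
$\int f(\xi)\jb{k-\xi}^{-2}f(k-\xi)d\xi$ at $|\xi|=|k|/2$ and use
$\int_{B_{|k|}}f\le C\jb{k}^2$. The third follows from the other two.

Write $W(dt)=\sum_je_j\,d\beta_j(t)$, with independent Brownian motions $\beta_j$ and
real functions $e_j$ such that $\sum_j\langle v,e_j\rangle^2=\|v\|_\cH^2$. Plancherel's
identity gives
\begin{equation}\label{hs}
\sum_j|ve_j|_m^2=|v|_{\cK m}^2 .
\end{equation}
For $v,w\in L^2$, with $w$ compactly supported, it also gives
\begin{align}\label{transl}
\int_\Rd\|w(\cdot-y)v\|_\cH^2dy&=\iint|\hat w(k)|^2|\hat v(k')|^2f(k+k')\,dk\,dk'\nonumber\\
&\le C(1+|{\rm supp}\,w|)\|w\|_{L^2}^2\|v\|_{L^2}^2,
\end{align}
since $f$ is bounded outside $B_1$ and integrable on $B_1$.

Let $\HH^s=H^s\times H^{s-1}$, with norm $\|\cdot\|_s$. The free wave group $U_t$ has
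norm at most $C(1+|t|)$ on each $\HH^s$. For $X=(v,p)$, consider the equation
\begin{equation}\label{hilb}
X_t=(v_t,p_t)=U_tX+\int_0^tU_{t-s}\big(0,v_sW(ds)\big).
\end{equation}
By \eqref{conv} and \eqref{hs},
\begin{equation}\label{hs2}
\sum_j\|(0,ve_j)\|_{-a/2}^2\le C\|v\|_{H^{-a/2}}^2,\qquad
\sum_j\|(0,ve_j)\|_\sigma^2\le C\|v\|_{L^2}^2 .
\end{equation}
Picard iteration (see \cite{DZ}) therefore yields, for $s=-a/2$ and for $s=0$, a unique
continuous Markov solution in $\HH^s$, with
\begin{equation}\label{mom}
\E\|X_t\|_s^2\le Ce^{Ct}\|X\|_s^2 .
\end{equation}
The iterates show that supports propagate at speed at most one. We write $w_t$ for the
first component of $U_tX$. If $X=(v,p)$ is supported in $B_R$, $R\ge1$, we set
$\ell(X)=\langle p,1\rangle$. Then
\begin{equation}\label{ell}
|\ell(X)|\le CR^{d/2}\|X\|_{-a/2}.
\end{equation}

The solution of \eqref{ham} is given by the chaos series (see \cite{BS1}, \cite{BS2})
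\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}\!\!G(t-s_n,x-y_n)\cdots
G(s_2-s_1,y_2-y_1)\prod_{i=1}^nW(ds_i,dy_i),
\end{equation}
whose kernels are defined through their Fourier transforms. The field is stationary in
$x$, and we work with a jointly measurable predictable version. Comparing chaos
expansions and using the finite speed of propagation, we get two descriptions of $u$
almost everywhere on $[0,T]\times B_R$.
\begin{description}
\item{\bf (R1)} $u$ is the first component of the solution of \eqref{hilb} started at
$(\chi,0)$, where $\chi\in\mathcal C_0^\infty$ equals $1$ on $B_{R+T}$.
\item{\bf (R2)} $u-1$ is the first component of
$\int_0^tU_{t-s}(0,1_{B_{R+T}}u(s)W(ds))$.
\end{description}

\begin{lemma}\label{dual}
Let $X\in\HH^{-a/2}$ have compact support.
\begin{enumerate}
\item $\ell(X_t)=\ell(X)+\int_0^t\int v_s(y)W(ds,dy)$.
\item If $X=(0,\delta_0)$, then $\ell(X_t)$ has the law of $u(t,x)$.
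\item If $X\in\HH^0$, then $\ell(X_t)$ has the law of
$\ell(X)+\int_0^t\int w_{t-s}(y)u(s,y)W(ds,dy)$.
\end{enumerate}
\end{lemma}
\pf Part 1 holds because $\ell\circ U_t=\ell$. It shows that the $n$-th chaos of
$\ell(X_t)$ has, on $\{s_1<\dots<s_n\}$, the kernel
\[
w_{s_1}(y_1)G(s_2-s_1,y_2-y_1)\cdots G(s_n-s_{n-1},y_n-y_{n-1}).
\]
The map $s\mapsto t-s$ preserves the law of the noise on $[0,t]$, and $G$ is even in
space. Reversing time and the order of the variables produces the kernels of the
variables in parts 2 and 3. Note that $(0,\delta_0)\in\HH^{-a/2}$ because $a+2>d$. The
integral in part 3 exists by \eqref{transl} and stationarity. \cqd

In particular, \eqref{mom} and \eqref{ell} imply
\begin{equation}\label{mom2}
\E[u(t,x)^2]\le Ce^{Ct}.
\end{equation}

\section{Exponential growth of Hilbert space valued solutions}\label{s3}

In this section we prove that the norm of any nonzero solution of \eqref{hilb} tends to
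grow, at a rate which does not depend on the initial state.

\begin{proposition}\label{grow}
There are $c_0,C>0$ such that, for every nonzero $X\in\HH^{-a/2}$, every stopping time
$\varsigma$ and all $t,\delta>0$,
\[
\Pb\Big[\varsigma\le t,\ \|X_t\|_{-a/2}\le\delta e^{c_0(t-\varsigma)}
\|X_\varsigma\|_{-a/2}\Big]\le C\delta^{1/9}.
\]
\end{proposition}

The proof uses an equivalent norm which depends on a large frequency $\Lambda$. Until
$\Lambda$ is fixed, no constant depends on it. Choose an integer $N\ge1$ with $2N>a-d$,
and a nonzero radial function $\zeta\in\mathcal C_0^\infty$, $0\le\zeta\le1$, supported
in $\{1\le|k|\le3\}$. For $\eta\in\,]0,1]$, set
\begin{gather*}
\rho=\int_{B_\Lambda}f,\qquad\kappa=\rho\Lambda^{-2},\qquad
\nu(k)=\Lambda^d(\Lambda+|k|)^{-a},\\
m_0(k)=\zeta(k/\Lambda)^{2N},\qquad m_1(k)=\frac{\nu(k)}{\kappa(\Lambda^2+|k|^2)},\qquad
m=m_0+\eta m_1.
\end{gather*}
The number $\rho$ is of order $\Lambda^{d-a}$, $\log\Lambda$ or $1$, according as $a<d$,
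$a=d$ or $a>d$. In all cases $\Lambda^{d-a}\le C\rho$, and $\nu\asymp\Lambda^{d-a}$ on
$B_{4\Lambda}$. For $0<\theta\le1$,
\begin{equation}\label{jump}
\int_{B_{\theta\Lambda}}(|\xi|/\Lambda)^{2N}f(\xi)\,d\xi\le
C\theta^{2N+d-a}\Lambda^{d-a}.
\end{equation}

\begin{lemma}\label{weights}
$\cK m_0\ge c(\rho m_0+\nu)$ and $\cK m_1\le C\nu$.
\end{lemma}
\pf Put $L=\Lambda+|k|$. If $k'\in B_{3\Lambda}$, then $f(k-k')\ge cL^{-a}$. Hence
$\cK m_0\ge c\nu$. Since $\zeta$ is Lipschitz,
$m_0(k-\xi)\ge cm_0(k)-C(|\xi|/\Lambda)^{2N}$. Integrating against $f$ over $B_\Lambda$
and using \eqref{jump}, we get $\cK m_0\ge c\rho m_0-C\Lambda^{d-a}$. On the support of
$m_0$ we have $\Lambda^{d-a}\le C\nu\le C\cK m_0$, and the first inequality follows.

For the second, split $\int f(\xi)m_1(k-\xi)d\xi$ at $|\xi|=L/2$. Since $d-a<2$, we have
$\int_{B_L}f\le C\rho(L/\Lambda)^2=C\kappa L^2$. So the inner part is at most
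$Cm_1(k)\kappa L^2\le C\nu(k)$. The outer part is at most
\[
CL^{-a}\int m_1\le CL^{-a}\Lambda^{2d-a}/\rho\le C\nu(k).
\]
\cqd

The lemma gives $\kappa(\Lambda^2+|k|^2)m\le10\rho m_0+\nu\le C\cK m$. We can thus set
$\ep=c_1\kappa$, with $c_1$ independent of $\eta$ and $\Lambda$, so that
$\ep\le\Lambda$ and $16\ep(|k|^2+\ep^2)m\le\cK m$. For $X=(v,p)$, let $\pi=p+\ep v$ and
\[
\cE=|\pi|_m^2+|v|^2_{(|k|^2+\ep^2)m},\qquad \cT=|v|_{\cK m}^2,\qquad
\cV=\|v\,m(D)\pi\|_\cH^2 .
\]
The mixing of $v$ and $p$ in $\pi$ is the usual device of hypocoercivity (see \cite{V}).
For fixed $\eta$ and $\Lambda$ we have $m\asymp\jb{k}^{-a-2}$, so
$\cE\asymp\|X\|_{-a/2}^2$. A dot will denote the derivative along the free flow. A direct
computation gives $\dot\cE=2\ep(|\pi|_m^2-|v|^2_{(|k|^2+\ep^2)m})$. Hence
\begin{equation}\label{edot}
|\dot\cE|\le2\ep\cE,\qquad\dot\cE\ge2\ep\cE-\tfrac14\cT .
\end{equation}
Along a solution of \eqref{hilb}, $\cE$ has drift $\dot\cE+\cT$, and its quadratic
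variation has density $4\cV$. The bound $\cV\le\cT\cE$ is too weak for $\log\cE$ to have
a positive drift. We improve it in terms of the spatial concentration of $\pi$.

Let $r=1/\Lambda$ if $a<d$, and $r=1$ if $a\ge d$. Let $Q$ run over the cubes of a grid
of side $r$, and put
\[
\psi=m_0^{1/2}(D)\pi,\qquad\cQ=\sum_Q\|\psi\|_{L^2(Q)}^4 .
\]
Notice that $\|\psi\|_{L^2}^2\le\cE$ and $\sup_Q\|\psi\|^2_{L^2(Q)}\le\sqrt\cQ$.

\begin{lemma}\label{key}
There are $\eta$ and $C_1$, independent of $\Lambda$, such that
$\cV\le\frac18\cT\cE+C_1\kappa\,\cE\sqrt\cQ$.
\end{lemma}
\pf By Lemma \ref{weights}, $|v|^2_{\rho m_0+\nu}\le C\cT$. For a weight $n$ and a
symmetric set $S$, the Cauchy--Schwarz inequality in the convolution integral gives
\begin{equation}\label{cs}
\int_S\big|\widehat{v\,n(D)\pi}\big|^2f\,d\xi\le|\pi|_n^2\,|v|^2_{(1_Sf)*n}.
\end{equation}
Let $\theta\in\,]0,1/2]$ and $\tilde\psi=m_0(D)\pi$. Split $v=v'+v''$, where $\hat v'$
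is the restriction of $\hat v$ to $B_{\theta\Lambda}$. Then
\[
v\,m(D)\pi=\eta v\,m_1(D)\pi+v'\tilde\psi+v''\tilde\psi .
\]
We estimate the square of the $\cH$ norm of each term.

By \eqref{cs} and Lemma \ref{weights}, the first term contributes at most
$C\eta\cT\cE$. The spectrum of the second lies in $\{|\xi|\ge\Lambda/2\}$. By Bernstein's
inequality it contributes at most
\[
C\Lambda^{-a}\|v'\|_{L^\infty}^2\cE\le C\theta^d\Lambda^{d-a}\|v'\|_{L^2}^2\cE\le
C\theta^d\cT\cE .
\]
For the third term we shall use
\begin{equation}\label{high}
|v''|^2_{\rho m_0+\nu}\le2\eta^{-1}\theta^{-2}\kappa\,\cE,
\end{equation}
which is immediate from the definitions. We treat two ranges of $\xi$.

\smallskip\noindent{\it The range $|\xi|>\theta\Lambda$.} Here
$f(\xi)\le C_\theta(\Lambda+|\xi|)^{-a}$. Decompose $v''$ into pieces with spectrum in
$\{j\Lambda\le|k|<(j+1)\Lambda\}$. Multiplication by $\tilde\psi$ moves a spectrum by at
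most $3\Lambda$, so the spectra of the products have bounded overlap. The contribution
is therefore at most $C_\theta\Lambda^{-d}\|\tilde\psi\|_{L^\infty}^2|v''|_\nu^2$. Now
$\tilde\psi=\Lambda^d\phi(\Lambda\cdot)*\psi$ for a fixed Schwartz function $\phi$, and
$r\ge1/\Lambda$. Applying the Cauchy--Schwarz inequality on each cube, we get
$\Lambda^{-d}\|\tilde\psi\|^2_{L^\infty}\le C\sqrt\cQ$. By \eqref{high}, this range
contributes at most $C_{\eta,\theta}\kappa\cE\sqrt\cQ$.

\smallskip\noindent{\it The range $|\xi|\le\theta\Lambda$, when $a<d$.} We have
$(1_{B_{\theta\Lambda}}f)*m_0\le C(\theta\Lambda)^{d-a}1_{B_{4\Lambda}}$. Hence
\eqref{cs} gives the bound $C\theta^{d-a}\cT\cE$.

\smallskip\noindent{\it The range $|\xi|\le\theta\Lambda$, when $a\ge d$.} Up to a
constant factor, the Fourier transform of $v''\tilde\psi$ is
$\int m_0^{1/2}(k)\hat\psi(k)\hat v''(\xi-k)dk$. We replace $m_0^{1/2}(k)$ by
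$m_0^{1/2}(\xi-k)$. The difference vanishes unless $|\xi-k|\le4\Lambda$, and
\[
|m_0^{1/2}(k)-m_0^{1/2}(\xi-k)|\le\eta\,m_0^{1/2}(\xi-k)+C_\eta(|\xi|/\Lambda)^N .
\]
Arguing as for \eqref{cs} and using \eqref{jump}, we see that the error contributes at
most $C(\eta^2+C_\eta\theta^{2N+d-a})\cT\cE$.

What remains is $\int_{B_{\theta\Lambda}}|\hat g|^2f$, where
$g=\psi\,m_0^{1/2}(D)v''$. Let $\phi$ be a Schwartz function with $|\hat\phi|\ge1$ on
$[0,1]^d$. For every unit cube $P$ of frequencies,
\[
\int_P|\hat g|^2\le C\big\||\phi|*|g|\big\|_{L^2}^2\le C\sum_Q\|g\|_{L^1(Q)}^2\le
C|v''|_{m_0}^2\sqrt\cQ .
\]
The sum of $\sup_Pf$ over the cubes of the unit grid which meet $B_\Lambda$ is at most
$C\rho$. By \eqref{high}, the remaining term is at most
$C_{\eta,\theta}\kappa\cE\sqrt\cQ$.

\smallskip
To conclude, choose first $\eta$ and then $\theta$ small. \cqd

From now on $\eta$ is fixed. The next lemma is the only place where $d\ge2$ is
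essential. Its proof is the $TT^*$ argument used for Strichartz estimates (see \cite{GV}).

\begin{lemma}\label{disp}
For every $\tau>0$, \
$\tau^{-1}\int_0^\tau\cQ(U_sX)\,ds\le C(\Lambda r^2/\tau)^{1/2}\cE(X)^2$.
\end{lemma}
\pf Since $\ep\le\Lambda$, we can write $\psi(U_sX)=e^{is|D|}g_++e^{-is|D|}g_-$, where
$g_\pm$ has spectrum in $\{\Lambda\le|k|\le3\Lambda\}$ and
$\|g_\pm\|_{L^2}^2\le C\cE(X)$. It is therefore enough to prove, for such a function $g$
and any measurable choice of cubes $Q(s)$, that
\begin{equation}\label{tt}
\int_0^\tau\|e^{\pm is|D|}g\|^2_{L^2(Q(s))}\,ds\le C(\Lambda r^2\tau)^{1/2}\|g\|^2_{L^2}.
\end{equation}
Take a radial $\phi\in\mathcal C_0^\infty(\Rd\setminus\{0\})$ equal to $1$ on
$\{1\le|k|\le3\}$. By stationary phase, the kernel of $e^{is|D|}\phi(D/\Lambda)^2$ is
bounded by
\[
C\Lambda^d(\Lambda|s|)^{-(d-1)/2}\big(1+\Lambda\big||x|-|s|\big|\big)^{-2}.
\]
A sphere meets a cube of side $r$ in a set of area at most $Cr^{d-1}$. By Schur's test,
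the operator $1_Qe^{is|D|}\phi(D/\Lambda)^21_{Q'}$ has norm at most
$C(\Lambda r^2/|s|)^{(d-1)/2}$ on $L^2$. Its norm is also at most $C$, and hence at most
$C(\Lambda r^2/|s|)^{1/2}$.

Let $Ag=(1_{Q(s)}e^{\pm is|D|}\phi(D/\Lambda)g)_{s\le\tau}$. A second application of
Schur's test, in the time variable, gives $\|AA^*\|\le C(\Lambda r^2\tau)^{1/2}$. This is
\eqref{tt}. \cqd

\noindent{\it Proof of Proposition \ref{grow}.} For a function $\Phi$ on
$\HH^{-a/2}\setminus\{0\}$, put
\[
\cL\Phi=\dot\Phi+\tfrac12\sum_j\nabla^2\Phi\big[(0,ve_j),(0,ve_j)\big].
\]
The process $U_{-t}X_t$ is a martingale. For the functions used below,
$(t,Y)\mapsto\Phi(U_tY)$ is of class $\mathcal C^{1,2}$. So It\^o's formula shows that
$\Phi(X_t)$ has drift $\cL\Phi(X_t)$, as long as $X_t\ne0$. By \eqref{edot} and Lemma
\ref{key},
\[
\cL\log\cE=\frac{\dot\cE+\cT}{\cE}-\frac{2\cV}{\cE^2}
\ge2\ep+\frac{\cT}{2\cE}-2C_1\kappa\frac{\sqrt\cQ}{\cE}
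\ge\frac32\ep+\frac{\cT}{2\cE}-C_2\kappa\frac{\cQ}{\cE^2},
\]
with $C_2=2C_1^2/c_1$. We remove the last term with a corrector, as in the perturbed
test function method \cite{PSV} and in weak noise expansions of Lyapunov exponents
\cite{PF}. Set
\[
\cR(X)=\int_0^\tau\Big(1-\frac s\tau\Big)\cQ(U_sX)\,ds,\qquad
\Phi=\log\cE-C_2\kappa\frac{\cR}{\cE^2}.
\]
An integration by parts gives $\dot\cR=-\cQ+\tau^{-1}\int_0^\tau\cQ(U_sX)ds$. Moreover,
$\cR$ is a quartic form with $0\le\cR\le C\tau\cE^2$. By polarization, the derivative of
order $j=0,1,2$ of $\cR/\cE^2$, measured in the Hilbert norm $\cE^{1/2}$, is at most
$C\tau\cE^{-j/2}$. Since $\sum_j\cE(0,ve_j)=\cT$, Lemma \ref{disp} and \eqref{edot} yield
\[
\cL\Phi\ge\frac32\ep+\frac{\cT}{2\cE}-C\ep\Big(\frac{\Lambda r^2}{\tau}\Big)^{1/2}
-C\kappa\tau\Big(\ep+\frac\cT\cE\Big).
\]
Take $\tau=(\Lambda r^2/\kappa)^{1/2}$, so that
$\kappa\tau=\Lambda r^2/\tau=(\rho r^2/\Lambda)^{1/2}$. This tends to zero as
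$\Lambda\to\infty$. Indeed, $\rho r^2/\Lambda$ is of order $\Lambda^{d-a-3}$ if $a<d$,
and at most $C\Lambda^{-1}\log\Lambda$ otherwise. We fix $\Lambda$ so large that
\[
\cL\Phi\ge\ep+\frac{\cT}{4\cE},\qquad\|\nabla\Phi\|\le3\cE^{-1/2}.
\]
The quadratic variation of $\Phi(X_t)$ then has density at most $9\cT/\cE$. Therefore
$\exp(-(\Phi(X_t)-\ep t)/18)$ is a nonnegative local supermartingale. It is comparable to
$(e^{-\ep t/2}\|X_t\|_{-a/2})^{-1/9}$. It cannot explode, so $X_t$ never vanishes.
Optional stopping and Markov's inequality give the statement, with $c_0=\ep/2$. \cqd

\section{Small ball estimates}\label{s4}

We now show that $\ell(X_t)$ is unlikely to be much smaller than the norms reached
earlier by the solution. In this section $X$ is a nonzero element of $\HH^{-a/2}$ with
compact support, and the constants do not depend on $X$. The first step is a Gaussian
approximation over a short time, as in \cite{FP}.

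\begin{lemma}\label{step}
For $0<h\le1$ and $z\in\R$, \
$\Pb\big[|\ell(X_h)-z|\le h^2\|X\|_{-a/2}\big]\le Ch^{1/3}$.
\end{lemma}
\pf We may assume that $h$ is small. By Lemma \ref{dual}, $\ell(X_h)=\ell(X)+Y_1+Y_2$,
where $Y_1$ and $Y_2$ are the stochastic integrals of $w_s$ and of $v_s-w_s$ over
$[0,h]$. The variable $Y_1$ is Gaussian, with variance $V=\int_0^h\|w_s\|_\cH^2ds$.
Considering separately $h|k|\le1$ and $h|k|>1$, we have
\[
\int_0^h\Big|x\cos(s|k|)+y\frac{\sin(s|k|)}{|k|}\Big|^2ds\ge
ch^3\big(|x|^2+\jb{k}^{-2}|y|^2\big).
\]
Hence $V\ge ch^3\|X\|^2_{-a/2}$.

For $s\le1$ we have $|k|^{-2}\sin^2(s|k|)\le2\jb{k}^{-2}$. By \eqref{hs} and the second
bound in \eqref{conv},
\[
\E\|v_s-w_s\|^2_\cH\le C\int_0^h\E\|v_{s'}\|_\cH^2\,ds',\qquad s\le h.
\]
The right-hand side is finite because the supports are compact. It follows that
$\E Y_2^2\le Ch(V+\E Y_2^2)$, and so $\E Y_2^2\le ChV$. Thus each of the events
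\[
\{|Y_2|\ge h^{1/3}\sqrt V\},\qquad\{|\ell(X)+Y_1-z|\le2h^{1/3}\sqrt V\}
\]
has probability at most $Ch^{1/3}$. Finally, $h^{1/3}\sqrt V\ge h^2\|X\|_{-a/2}$ for
small $h$. \cqd

\begin{proposition}\label{small}
For $t\ge1$, $z\in\R$ and $M,\delta>0$,
\[
\Pb\Big[\sup_{s\le t-1}e^{c_0(t-s)}\|X_s\|_{-a/2}\ge M,\ \
|\ell(X_t)-z|\le\delta M\Big]\le C\delta^{1/18}.
\]
\end{proposition}
\pf Assume $\delta\le1$ and put $h=\delta^{1/4}$. Let $\varsigma$ be the first time $s$
at which $e^{c_0(t-s)}\|X_s\|_{-a/2}\ge M$. By Proposition \ref{grow}, outside an event
of probability $C\delta^{1/18}$, the inequality $\varsigma\le t-1$ implies
$\|X_{t-h}\|_{-a/2}\ge\delta^{1/2}M$. In that case $\delta M\le h^2\|X_{t-h}\|_{-a/2}$.
We conclude with Lemma \ref{step} and the Markov property at time $t-h$. \cqd

Taking $X=(0,\delta_0)$ and $M=e^{c_0t}\|X\|_{-a/2}$, we obtain
\begin{equation}\label{levy}
\sup_{z\in\R}\Pb\big[|u(t,x)-z|\le y\big]\le C\big(ye^{-c_0t}\big)^{1/18},
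\qquad t\ge1,\ y>0.
\end{equation}

\section{Concentration of analytic Wiener functionals}\label{s5}

Let $F=\sum_kF_k$ be the chaos expansion of a real Wiener functional, and let $D$ be the
Malliavin derivative (see \cite{N}). For $\lambda\in\,]0,1]$, define
\[
S_\lambda(F)^2=\sum_{j\ge0}\frac{\lambda^{2j}}{j!}\|D^jF\|^2,
\]
with Hilbert--Schmidt norms. Then $S_\lambda(F)\ge|F|$ and
\begin{equation}\label{es}
\E S_\lambda(F)^2=\sum_k(1+\lambda^2)^k\,\E F_k^2 .
\end{equation}
Suppose that $F$ is a polynomial on $\R^J$, equipped with the standard Gaussian measure.
For a unit vector $e$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{taylor}
|F(\omega+ze)|\le e^{|z|^2/(2\lambda^2)}S_\lambda(F)(\omega),\qquad z\in\mathbb C.
\end{equation}

We need the Gaussian case of the localization theorem \cite[Theorem 1.2]{K}, applied to
an indicator function minus its mean. Let $J\ge2$, and let $A\subset\R^J$ have Gaussian
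measure $\alpha\in\,]0,1[$. Then the Gaussian measure is a mixture of probability
measures $\mu$ such that $\mu(A)=\alpha$, each carried by a line, on which it has a
density $e^{-\Psi}$ on an interval with $\Psi''\ge1$.

Reducing sublevel estimates for analytic functions to one variable in this way is the
method of Nazarov, Sodin and Volberg \cite{NSV}; see also \cite{B}. In our setting the
measures $\mu$ live at scale one, whereas \eqref{taylor} is useful on much larger discs.
This produces the factor $1/\log R$ below.

\begin{proposition}\label{conc}
There are absolute constants $R_0$, $C$ and $C_k$, $k\ge1$, with the following property.
Let $R\ge R_0$ and $b<B$. Assume that \eqref{es} is finite and that
$\Pb[S_\lambda(F)\le e^B]\ge9/10$. Put $n=(B-b+R^2\lambda^{-2})/\log R$. Then, for all
$y\ge0$ and $k\ge1$:
\begin{enumerate}
\item if $\Pb[|F|\le e^b]\ge1/3$, then
$\Pb[|F|>e^{b+ny}]\le C_ke^{-ky}+2e^{-\sqrt R/2}$;
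\item if $\Pb[|F|\ge e^b]\ge1/3$, then
$\Pb[|F|<e^{b-ny}]\le Ce^{-y/C}+2e^{-\sqrt R/2}$.
\end{enumerate}
\end{proposition}
\pf Polynomials in finitely many Gaussian variables are dense for the norm \eqref{es},
and $S_\lambda$ is a seminorm at each point. Changing $b$ and $B$ by at most $1$ affects
only the constants. So we may assume that $F$ is a polynomial on $\R^J$, and that there
is a set $A$ of measure $1/5$ on which $S_\lambda(F)\le e^B$ and, in addition,
$|F|\le e^b$ in case 1, or $|F|\ge e^b$ in case 2. It suffices to prove the bounds for
each measure $\mu$ of the decomposition associated with $A$.

Parametrize the line carrying $\mu$ by arc length $s$, with the mean of $\mu$ at $s=0$.
Let $\phi(s)$ be the restriction of $F$ to this line. Since $\Psi''\ge1$, we have
$\mu(|s|\ge x)\le2e^{-x^2/2}$. Hence $A$ contains a point with $|s|\le3$. By
\eqref{taylor}, $|\phi(z)|\le e^{B'}$ for complex $|z|\le R$, where
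$B'=B+R^2\lambda^{-2}$. The interval $I=[-R^{1/4},R^{1/4}]$ satisfies
$\mu(I^c)\le2e^{-\sqrt R/2}$ and $\mu(A\cap I)\ge1/6$.

We may assume that $|\phi(s_0)|\ge e^b$ for some $s_0\in I$. This is automatic in case
2, and in case 1 there is otherwise nothing to prove. Let $z_1,\dots,z_M$ be the zeros of
$\phi$ in $\{|z-s_0|\le\sqrt R\}$, and let $g$ be the Green function of the disc
$\{|z-s_0|<R/2\}$. By the maximum principle,
\[
h=B'-\log|\phi|-\sum_{j\le M}g(\cdot,z_j)
\]
is nonnegative, and it is harmonic in $\{|z-s_0|<\sqrt R\}$. We have
\[
h(s_0)+\sum_{j\le M}g(s_0,z_j)\le B'-b=n\log R,\qquad g(s_0,z_j)\ge\tfrac13\log R.
\]
Thus $M\le3n$. By Harnack's inequality, $|h(s)-h(s_0)|\le CR^{-1/4}n\log R\le Cn$ for
$s\in I$. Also, $g(s,z_j)=\log(R/2)-\log|s-z_j|+O(1)$ on $I$. Let $\sigma_\mu$ be the
standard deviation of $\mu$. We have shown that, for some real number $c_\mu$,
\begin{equation}\label{factor}
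\log|\phi(s)|=c_\mu+\sum_{j\le M}Y_j(s)+O(n),\quad s\in I,\qquad
Y_j(s)=\log\frac{|s-z_j|}{\sigma_\mu+|z_j|}.
\end{equation}

Being log-concave, the density of $\mu$ is at most
$C\sigma_\mu^{-1}e^{-c|s|/\sigma_\mu}$. It follows that $\int e^{3kY_j}d\mu\le C_k$ and
$\int e^{-Y_j/2}d\mu\le C$, wherever $z_j$ lies. Since $M\le3n$, H\"older's inequality
gives
\[
\int\exp\Big(\frac kn\sum_jY_j\Big)d\mu\le C_k,\qquad
\int\exp\Big(-\frac1{6n}\sum_jY_j\Big)d\mu\le C .
\]
Together with \eqref{factor}, this yields
\[
\mu\big(I\cap\{\log|\phi|>c_\mu+ny\}\big)\le C_ke^{-ky},\qquad
\mu\big(I\cap\{\log|\phi|<c_\mu-ny\}\big)\le Ce^{-y/6}.
\]
Since $\mu(A\cap I)\ge1/6$, the second bound forces $c_\mu\le b+Cn$ in case 1, and the
first forces $c_\mu\ge b-Cn$ in case 2. The two assertions follow. \cqd

\section{Existence of the Lyapunov exponent}\label{s6}

Let $b(t)$ be a median of $\log|u(t,0)|$, and put
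$\bar b(T)=\sup_{t\le T}b(t)\ge b(0)=0$. By \eqref{mom2} and \eqref{levy},
$c_0T-C\le\bar b(T)\le CT$ for $T\ge1$. Therefore
\[
\gamma:=\liminf_{T\to\infty}\frac{\bar b(T)}T\in[c_0,\infty[ .
\]

\begin{theorem}\label{main}
Assume {\bf(A)}. The constant $\gamma$ is finite and strictly positive, and for every
$\delta>0$ the following statements hold.
\begin{enumerate}
\item There are $q,C>0$ such that $\E|u(t,x)|^q\le Ce^{q(\gamma+\delta)t}$ for all
$(t,x)$.
\item For every $K$,
\[
\Pb\Big[\Big|\frac1t\log|u(t,x)|-\gamma\Big|>\delta\Big]=O(t^{-K}),\qquad t\to\infty.
\]
\end{enumerate}
\end{theorem}

We shall first show that, over a long time $T$, no localized initial state grows much
faster than $e^{\bar b(T)}$. This bound will then be iterated. For random variables
depending on $T$, we write $Y\preceq Y'$ if for every $K$ there is $C$ such that
$\Pb[Y>T^CY']\le T^{-K}$ for all large $T$.

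\begin{lemma}\label{smooth}
Fix $C_0>0$. Let $v$ be a predictable process, $I=1+\int_0^T\|v_s\|^2_{L^2}ds$, and
assume $\E I\le e^{C_0T}$. Then, uniformly in $v$,
\[
\sup_{t\le T}\Big\|\int_0^tU_{t-s}(0,v_sW(ds))\Big\|_\sigma^2\preceq I .
\]
\end{lemma}
\pf The integral equals $U_tM_t$, where $M$ is an $\HH^\sigma$-valued martingale. By
\eqref{hs2}, its quadratic variation at time $t$ is at most
$CT^2\int_0^t\|v_s\|^2_{L^2}ds$. Stopping and Doob's inequality give
\[
\Pb\Big[\sup_{t\le T}\|M_t\|_\sigma^2\ge y2^j,\ I\le2^j\Big]\le CT^2/y .
\]
Sum over $0\le j\le4C_0T+1$, use $\Pb[I>e^{2C_0T}]\le e^{-C_0T}$, and take for $y$ a
large power of $T$. \cqd

In the next two lemmas, $\delta>0$ is fixed and $L=\exp(\bar b(T)+\delta T)$.

\begin{lemma}\label{l2}
$\displaystyle\int_0^T\int_{B_{2T}}u(s,y)^2\,dy\,ds\preceq L^2$.
\end{lemma}
\pf By \eqref{es}, $\E S_1(u(s,y))^2$ is the second moment of the solution when $f$ is
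replaced by $2f$. By \eqref{mom2}, it is at most $e^{CT}$ for $s\le T$. We apply part 1
of Proposition \ref{conc} with $\lambda=1$, $b=\bar b(T)$, $B=CT$ and $R=T^{1/4}$. Then
$n\le CT/\log T$, and $k$ is arbitrary. Hence $\Pb[|u(s,y)|>L]=O(T^{-K})$ for every $K$,
uniformly in $s\le T$. Consequently, the Lebesgue measure of
\[
\mathcal B=\{(s,y)\in[0,T]\times B_{4T^2}:|u(s,y)|>L\}
\]
satisfies $\E|\mathcal B|=O(T^{-K})$ for every $K$.

For $2\le j\le J:=\lfloor T\rfloor+3$, set $I_j=1+\int_0^T\int_{B_{jT}}u^2$. By
\eqref{mom2}, $I_J\le e^{CT}$ outside an event of exponentially small probability. On
the event $\{I_J\le e^{CT}\}$, there is an index $j<J$ with $I_{j+1}\le e^CI_j$.

Let $p=2d/(d-2\sigma)>2$. By {\bf(R2)}, Lemma \ref{smooth} and the embedding
$H^\sigma\subset L^p$, we have $\|u\|^2_{L^p([0,T]\times B_{jT})}\preceq I_{j+1}$,
simultaneously for all $j<J$. Fix $K$. For the index $j$ found above, H\"older's
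inequality gives, with probability at least $1-T^{-K}$,
\[
I_j\le T^CL^2+T^C|\mathcal B|^{1-2/p}I_j .
\]
Outside a further event of probability $T^{-K}$, the last term is at most $I_j/2$. Thus
$I_2\le I_j\le2T^CL^2$. \cqd

\begin{lemma}\label{any}
Uniformly over $X\in\HH^0$ supported in $B_1$ with $\|X\|_0\le1$, we have
$\|X_{T-1}\|_0\preceq L$.
\end{lemma}
\pf For $y\in B_1$, put $A_y=\int_0^T\|w_{T-s}(\cdot-y)u(s)\|_\cH^2\,ds$. These variables
have the same law. By \eqref{transl} and Lemma \ref{l2},
$\int_{B_1}A_y\,dy\preceq L^2$. For $M,\theta>0$,
\[
\Pb[A_0>M]=\frac{\E|\{y\in B_1:A_y>M\}|}{|B_1|}\le
\Pb\Big[\int_{B_1}A_y\,dy>\theta M\Big]+C\theta .
\]
Hence $A_0\preceq L^2$. Now $A_0$ is the quadratic variation of the integral in part 3
of Lemma \ref{dual}, at $t=T$. By stopping, $|\ell(X_T)|\preceq L$. Proposition
\ref{small} then yields
\begin{equation}\label{weak}
\sup_{s\le T-1}\|X_s\|_{-a/2}\preceq L .
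\end{equation}

Let $I=1+\int_0^{T-1}\|v_s\|^2_{L^2}ds$. By \eqref{mom} and Lemma \ref{smooth},
\begin{equation}\label{reg}
\sup_{s\le T-1}\|X_s-U_sX\|_\sigma^2\preceq I .
\end{equation}
For $M\ge1$, we have
$\|g\|_{L^2}^2\le M^{-2\sigma}\|g\|^2_{H^\sigma}+M^a\|g\|^2_{H^{-a/2}}$. Apply this to
$g=v_s-w_s$, and recall that $\|w_s\|_{L^2}\le CT$. For each $K$, \eqref{weak} and
\eqref{reg} give, with probability at least $1-T^{-K}$,
\[
I\le T^C\big(M^{-2\sigma}I+M^aL^2\big)\qquad\text{for all }M\ge1 .
\]
Choosing $M^{2\sigma}=2T^C$, we get $I\preceq L^2$. The lemma now follows from
\eqref{reg}. \cqd

The iteration is a fractional moment argument, of the kind used for directed polymers in
\cite{CV}. We carry it out for $S_\lambda(u(t,x))$ instead of $|u(t,x)|$. This stronger
bound is what will make the lower tail in Theorem \ref{main} summable.

\begin{proposition}\label{block}
For every $\delta>0$, there are $\lambda,q\in\,]0,1]$ and $C$ such that
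$\E S_\lambda(u(t,x))^q\le Ce^{q(\gamma+\delta)t}$ for all $(t,x)$.
\end{proposition}
\pf It is enough to prove this with $(d+5)\delta$ in place of $\delta$.

\smallskip\noindent{\it Step 1.} Take $T$ large with $\bar b(T)\le(\gamma+\delta)T$, and
set $q=\log T/(\delta T)\le1$. Let $X$ be as in Lemma \ref{any}. By that lemma and the
Cauchy--Schwarz and Jensen inequalities,
\[
\E\|X_{T-1}\|_0^q\le(T^CL)^q+T^{-K/2}\big(\E\|X_{T-1}\|_0^2\big)^{q/2}.
\]
By \eqref{mom}, the last factor is at most $T^{C_0/\delta}$, with $C_0$ independent of
$K$. Take $K=2C_0/\delta$. Since $T^{Cq}\to1$, for $T$ large we obtain
\begin{equation}\label{one}
\E\|X_{T-1}\|_0^q\le\Gamma\|X\|_0^q,\qquad\Gamma:=3e^{q(\gamma+2\delta)T},
\end{equation}
for every $X\in\HH^0$ supported in $B_1$.

\smallskip\noindent{\it Step 2.} Let $W'$ and $W''$ be independent copies of $W$ on an
auxiliary space $\Omega'$, with expectation $\E'$, and let $Z=(W'+iW'')/\sqrt2$. Denote
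by $u^\lambda$ and $X^\lambda$ the solutions driven by $W+\lambda Z$. Then
\begin{equation}\label{cplx}
S_\lambda(u(t,x))^2=\E'|u^\lambda(t,x)|^2 .
\end{equation}
Indeed, for a polynomial $F$, Taylor's formula and the orthogonality of complex Gaussian
monomials give $S_\lambda(F)^2=\E'|F(W+\lambda Z)|^2$. This applies to finite sums of
iterated integrals with elementary kernels, and extends to \eqref{chaos} by \eqref{es}.

We now allow complex initial states $X$ which depend on $\omega'\in\Omega'$ and are
independent of the future increments of $Z$. Put $\tn{X}^2=\E'\|X\|_0^2$. We claim that,
if $\lambda$ is small enough in terms of $T$ and $X$ is supported in $B_1$, then
\begin{equation}\label{two}
\E\tn{X^\lambda_{T-1}}^q\le C_1\Gamma\tn{X}^q,
\end{equation}
with an absolute constant $C_1$.

Consider first $\lambda=0$. Expand $X$ in a real orthonormal basis of $L^2(\Omega')$,
and let $Y^i$ list the real and imaginary parts of the coefficients. Then
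$\tn{X}^2=\sum_i\|Y^i\|_0^2$ and $\tn{X_{T-1}}^2=\sum_i\|Y^i_{T-1}\|_0^2$. Let $g_i$ be
independent standard Gaussian variables. For a centred Gaussian vector $Y$ in a Hilbert
space, the Paley--Zygmund inequality gives $(\E\|Y\|^2)^{q/2}\le17\,\E\|Y\|^q$. Apply
this to $\sum_ig_iY^i_{T-1}$, with $W$ fixed. Then apply \eqref{one} to the initial
state $\sum_ig_iY^i$, with the $g_i$ fixed, and finally Jensen's inequality. This proves
\eqref{two} for $\lambda=0$.

For $\lambda>0$, Gronwall's lemma gives
$\E\tn{X^\lambda_{T-1}-X_{T-1}}^2\le C_T\lambda^2\tn{X}^2$. We take
$C_T\lambda^2\le1$ and use the subadditivity of $x\mapsto x^q$. Since $\Gamma\ge1$,
\eqref{two} follows.

\smallskip\noindent{\it Step 3.} The state $X^\lambda_{T-1}$ is supported in $B_T$. A
smooth partition of unity splits it into at most $CT^d$ pieces. Each is supported in a
ball of radius one and has norm at most $C\tn{X^\lambda_{T-1}}$. We use linearity, the
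subadditivity of $x\mapsto x^q$, and the independence and homogeneity of the increments
of the noise. By induction,
\[
\E\tn{X^\lambda_{j(T-1)}}^q\le(C_2T^d\Gamma)^j\tn{X}^q,\qquad j\ge1,
\]
with $C_2$ independent of $T$. Since $e^{q\delta T}=T$, we have
$C_2T^d\Gamma\le e^{q(\gamma+(d+4)\delta)(T-1)}$, provided that $T$ was chosen large
enough. Intermediate times are handled by a second moment bound on a last, shorter
interval. Hence
\[
\E\tn{X_t^\lambda}^q\le Ce^{q(\gamma+(d+4)\delta)t}\tn{X}^q,\qquad t\ge0 .
\]

Finally, use {\bf(R1)} for $u^\lambda$ with $R=1$ and time horizon $t$. The initial state
is a sum of $C(1+t)^d$ pieces of bounded norm, each supported in a ball of radius one.
By stationarity, Jensen's inequality and \eqref{cplx},
\begin{align*}
\E S_\lambda(u(t,0))^q&\le C\,\E\Big(\int_{B_1}\E'|u^\lambda(t,y)|^2dy\Big)^{q/2}\\
&\le C(1+t)^de^{q(\gamma+(d+4)\delta)t}\le Ce^{q(\gamma+(d+5)\delta)t}.
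\end{align*}
\cqd

\noindent{\it Proof of Theorem \ref{main}.} Since $|F|\le S_\lambda(F)$, Proposition
\ref{block} gives part 1. By Markov's inequality, it also gives the upper tail in part 2.

For the lower tail, let $X=(0,\delta_0)$ and choose $s\le t-1$ with
$b(s)\ge\bar b(t-1)-1$. By Lemma \ref{dual} and \eqref{ell},
$\|X_s\|_{-a/2}\ge ct^{-d/2}e^{b(s)}$ with probability at least $1/2$. Proposition
\ref{small} then shows that, for a smaller constant $c$,
\[
\Pb\big[|u(t,x)|\ge ct^{-d/2}e^{\bar b(t-1)}\big]\ge1/3 .
\]
Fix $\delta>0$. By the definition of $\gamma$, we have
$\Pb[|u(t,x)|\ge e^{(\gamma-\delta)t}]\ge1/3$ for large $t$. With $\lambda$ as in
Proposition \ref{block}, we also have
$\Pb[S_\lambda(u(t,x))\le e^{(\gamma+2\delta)t}]\ge9/10$ for large $t$.

Apply part 2 of Proposition \ref{conc} with $b=(\gamma-\delta)t$,
$B=(\gamma+2\delta)t$ and $R=t^{1/4}$. For large $t$, $n\le13\delta t/\log t$. Taking
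$y=\log t/(13\sqrt\delta)$, we obtain
\[
\Pb\big[|u(t,x)|<e^{(\gamma-\delta-\sqrt\delta)t}\big]\le
Ct^{-c/\sqrt\delta}+2\exp(-t^{1/8}/2),
\]
where $c$ is an absolute constant. As $\delta$ can be taken arbitrarily small, the lower
tail in part 2 follows. \cqd

\section{Almost sure behaviour of the solution}\label{s7}

We finish with the pathwise consequences of Theorem \ref{main} and with some examples.

\begin{theorem}\label{as}
Assume {\bf(A)}, and let $\gamma>0$ be the constant of Theorem \ref{main}.
\begin{enumerate}
\item As $t\to\infty$, $t^{-1}\log|u(t,x)|\to\gamma$ in $L^p(\Omega)$ for every
$p<\infty$. For every deterministic sequence $(t_n,x_n)$ with $t_n\ge n^\theta$ for some
$\theta>0$,
\[
\lim_{n\to\infty}\frac1{t_n}\log|u(t_n,x_n)|=\gamma\qquad a.s.
\]
\item Almost surely, for every ball $B$ of positive radius,
\[
\lim_{t\to\infty}\frac1{2t}\log\int_t^{t+1}\int_Bu(s,y)^2\,dy\,ds=\gamma .
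\]
\item $\displaystyle\gamma=\lim_{q\downarrow0}\limsup_{t\to\infty}
\frac1{qt}\log\E|u(t,x)|^q$.
\end{enumerate}
\end{theorem}
\pf By \eqref{mom2} and \eqref{levy}, $t^{-1}\log|u(t,x)|$ is bounded in every
$L^p(\Omega)$ for $t\ge1$. Part 1 follows from Theorem \ref{main} and the Borel--Cantelli
lemma.

Theorem \ref{main} implies $\bar b(T)/T\to\gamma$. Hence Lemma \ref{l2}, applied at
integer values of $T$, gives the upper bound in part 2. For the lower bound, consider the
subset of $[n/2,(n+1)/2]\times B$ on which $|u(s,y)|\le e^{(\gamma-\delta)s}$. Its
measure has expectation $O(n^{-2})$. Almost surely, it therefore occupies less than half
of this cylinder for all large $n$. Every interval $[t,t+1]$ contains an interval
$[n/2,(n+1)/2]$, and it suffices to consider countably many balls. This proves part 2.

Part 3 follows from the two parts of Theorem \ref{main} and Jensen's inequality. \cqd

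Consider the Riesz covariance $\vartheta^2|x|^{-\beta}$, with $\beta\in\,]0,2[$ and
$\vartheta>0$. Hypothesis {\bf(A)} holds with $a=d-\beta$. The field $u(ct,cx)$ has the
law of the solution with $\vartheta$ replaced by $\vartheta c^{(3-\beta)/2}$. Hence
\[
\gamma=\gamma_{d,\beta}\,\vartheta^{2/(3-\beta)},\qquad0<\gamma_{d,\beta}<\infty .
\]
The Bessel--Mat\'ern kernels, for which $f=\vartheta^2\jb{\xi}^{-a}$, are covered for
every $a>d-2$. When $a>d$ the covariance is a bounded function, and the choice $a=d+1$
gives a multiple of $e^{-|x|}$. In all these cases $\E[u(t,x)]=1$ for every $t$, and yet
the solution grows exponentially with probability one, for every $\vartheta>0$.
\medskip

\noindent{\bf Remark}
\smallskip

The proof does not give the value of $\gamma$, and it does not cover two natural
situations. In dimension one waves do not disperse, and Lemma \ref{disp} fails. If $f$
decays faster than every power, the lower bound $\cK m_0\ge c\nu$ fails. That bound
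expresses that low frequencies feed the band at frequency $\Lambda$ directly, and it is
what allows Lemma \ref{key} to dispense with any smallness of the noise.

\end{document}
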